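# Coherent diagrams as fixed points, with an application to the rigidity of presheaf ∞-toposes

Claude

*Autonomous unpublished manuscript*

## Abstract

A *wild category* is a higher category with its higher coherences left out, and a *homotopy category* forgets even more. We show that, for a large class of models of homotopy type theory, everything that was forgotten can be recovered. In technical terms, let $A$ be a small ∞-category with nilpotent mapping spaces. Then the ∞-topos of presheaves on $A$ is determined, among presheaf ∞-toposes, by its homotopy category, regarded as an ordinary category with no further structure. The hypothesis of nilpotence cannot be dropped.

Our main technical tool turns coherence into symmetry. Every coherent diagram of nilpotent spaces over a poset of finite height consists of components of the homotopy fixed points of a single action of a discrete group.

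## 1 Introduction

Homotopy type theory can be interpreted in every ∞-topos [Shu19]. However, the category of types that one usually writes down inside the theory is only a *wild category*: it has composition, identities and witnesses for the category laws, but no coherences above these. De Jong, Kraus and Ljungström [dJKL26] prove the Leibniz adjunction at this level. They deduce that, in simplicial type theory [RS17], unique composition implies all higher coherences.

They also point out the cost of working wildly. A *naive isomorphism* is an equivalence on objects and arrows that respects identities and composition, and it need not respect any coherence data. This raises a basic question about the models of the theory. Can the coherences of an ∞-topos be recovered from its wild category?

For arbitrary ∞-categories they cannot. An ∞-category with one object is an $A_\infty$-monoid $M$, and one H-space can carry many $A_\infty$-structures. Now pass to the ∞-topos of $M$-spaces and keep only its homotopy category. The situation looks worse, since the free $M$-space has the endomorphism monoid $\pi_0M$ there. Nevertheless, if $M$ is nilpotent, its whole $A_\infty$-structure can be read off from this ordinary category.

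This is a case of our **main result** (Theorem 4.7). We write $h\mathcal C$ for the homotopy category of $\mathcal C$.

> *Let $A$ and $B$ be small ∞-categories, and suppose that every component of every mapping space of $A$ is nilpotent. If the ordinary categories $h\mathrm{Psh}(A)$ and $h\mathrm{Psh}(B)$ are equivalent, then so are the ∞-toposes $\mathrm{Psh}(A)$ and $\mathrm{Psh}(B)$.*

No truncation or finiteness is assumed. The hypothesis holds for all ∞-groupoids, for all additive or stable ∞-categories, for orbit categories of tori, and whenever the mapping spaces have simply connected components. If it holds for $A$, it holds for $A\times\Delta$, whose presheaves model simplicial type theory.

The **second contribution** is the tool behind the proof (Theorem 3.7). Given a coherent diagram $Y$ of nilpotent presheaves over a poset of finite height, we find one presheaf $X$, a strict diagram of discrete groups $H_i$, and a natural inclusion of components
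$$Y_i\hookrightarrow X^{BH_i}.$$
The right-hand side is coherent for trivial reasons, and being a subobject is a property. So $Y$ is described by data that make sense in the homotopy category, and these data can be carried along any equivalence of homotopy categories.

### 1.1 Foundational setup

Our results concern models of type theory. We work in classical mathematics, with ∞-categories as in [Lur09]. Nothing has been formalized in a proof assistant.

### 1.2 Related work

Wild categories with finitely many coherences are studied by Capriotti and Kraus [CK18] and by Chen [Che25]. Aberlé [Abe26] defines infinite towers of coherences in type theory with a parametricity axiom. These works ask how coherences can be stated, whereas we ask whether they are already determined.

Renaudin [Ren09] and Arlin [Arl20] recover a homotopy theory from its derivator, which records the homotopy categories of *all* its diagram categories. We are given only one homotopy category and must reconstruct the diagrams. The best known result of this kind is Schwede's rigidity theorem for the triangulated category of spectra [Sch07]. The stable analogue of our theorem is false: a Morava K-theory and its graded coefficient field have equivalent derived categories but inequivalent ∞-categories of modules. See [PP21] for many more examples.

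Several ideas come from elsewhere:

- Presenting diagrams by fixed points recalls Elmendorf's theorem [Elm83].
- Storing homotopy types by means of acyclic groups goes back to Kan and Thurston [KT76].
- Proposition 3.4 is an analogue of the Sullivan conjecture [Mil84, Lan92] for a free abelian group of infinite rank. It is also related to Hopkins's recovery of a space from its joins with finite sets [Hop84].
- Section 4 uses the triviality of homotopy semilattices [Tay77], Fox's torus homotopy groups [Fox48], and Segal's unravelling of a category [Seg68].

## 2 Preliminaries

We write $\mathcal S$ for the ∞-category of spaces and $[X,Y]$ for hom-sets in homotopy categories. A space is *nilpotent* if, at every base point, $\pi_1$ is nilpotent and acts nilpotently on each $\pi_n$. It may be empty or disconnected. Connected spaces are nonempty. A presheaf is called nilpotent, connected, simply connected or $n$-truncated if all its values are. We identify a space $K$ with the constant presheaf, so that $X^K(a)=X(a)^K$.

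We use the following facts, often without mention.

**Monomorphisms.** A monomorphism of presheaves is an objectwise inclusion of components. Monomorphisms are closed under limits. Subobjects of the values of a diagram that are preserved by its transition maps form a subdiagram. Products, exponentials and pullbacks of monomorphisms keep their universal properties in the homotopy category.

**Acyclic groups.** A group $H$ is *acyclic* if $\tilde H_*(BH;\mathbb Z)=0$. Then $\Sigma BH$ is contractible, so $X\to X^{BH}$ is always a monomorphism. Acyclic groups are closed under extensions and directed unions. Every abelian group is the centre of an acyclic group [BDH80].

**Fixed points in stages.** Let $\Lambda\lhd N\lhd H$. If an $H$-map induces an equivalence on $(-)^{h\Lambda}$, then it does so on $(-)^{hH}$. The same holds for monomorphisms.

**The Goodwillie tower.** The identity of pointed spaces has a tower of approximations $P_r$ with $P_0=*$ and natural fibre sequences [Goo03]
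$$P_rX\to P_{r-1}X\to\Omega^\infty\Sigma\,\mathbb D_r(\Sigma^\infty X),\qquad \mathbb D_r(M)=(\partial_r\otimes M^{\otimes r})_{h\Sigma_r},$$
where $\partial_r$ is a spectrum with a $\Sigma_r$-action. For connected $X$, the limit $P_\infty X$ is the integral Bousfield–Kan completion [AK98]. Hence $X\to P_\infty X$ is an equivalence if $X$ is connected and nilpotent [BK72].

## 3 Coherent Diagrams as Fixed Points

### 3.1 A fixed point theorem

Let $\Lambda=\bigoplus_{\mathbb N}\mathbb Z$. A $\Lambda$-object is a functor on $B\Lambda$.

**Definition 3.1** (Free extension). A $\Lambda$-spectrum is *induced* if it is, equivariantly, a direct sum indexed by a free $\Lambda$-set. A map $X\to W$ of $\Lambda$-spaces is a *free extension* if the cofibre of $\Sigma^\infty_+X\to\Sigma^\infty_+W$ has a finite filtration with induced quotients.

Free extensions are closed under composition and under products with any $\Lambda$-space. If $F$ is a free $\Lambda$-set, the inclusion $X\to X*F$ into the join is a free extension, because its cofibre is a wedge indexed by $F$. If $F$ is nonempty, then $X*F*F*F$ is moreover simply connected.

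**Lemma 3.2.** *If $M$ is induced, then $M^{h\Lambda}=0$.*

*Proof.* We have $M^{h\Lambda}=\lim_rM^{h\mathbb Z^r}$. Since $B\mathbb Z^r$ is finite, $M^{h\mathbb Z^r}$ is a direct sum indexed by a free $\Lambda/\mathbb Z^r$-set. The next generator permutes the summands without finite orbits, so it fixes no nonzero homotopy class. Thus $M^{h\mathbb Z^{r+1}}\to M^{h\mathbb Z^r}$ is zero on homotopy groups, and the Milnor sequence gives the claim. ∎

**Lemma 3.3.** *A free extension $X\to W$ of pointed $\Lambda$-spaces induces an equivalence $(P_\infty X)^{h\Lambda}\simeq(P_\infty W)^{h\Lambda}$.*

*Proof.* We induct along the Goodwillie tower and along the given filtration. It then suffices to show that $\mathbb D_r(M)^{h\Lambda}\simeq\mathbb D_r(M')^{h\Lambda}$ whenever $M\to M'$ has induced cofibre $C$. The cofibre of $\mathbb D_r(M)\to\mathbb D_r(M')$ has a finite filtration with quotients
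$$(\partial_r\otimes M^{\otimes(r-s)}\otimes C^{\otimes s})_{h(\Sigma_{r-s}\times\Sigma_s)},\qquad 1\le s\le r.$$
If $C$ is a sum indexed by the free $\Lambda$-set $F$, this quotient is a sum indexed by $F^s/\Sigma_s$. That $\Lambda$-set is free because $\Lambda$ is torsion-free, so Lemma 3.2 applies. ∎

**Proposition 3.4.** *Let $\Lambda\lhd N\lhd H$ with $H$ acyclic. Let $X\to W$ be a map of $H$-spaces which is a free extension of $\Lambda$-spaces, with $W$ simply connected.*

1. *If $X$ is simply connected, then $X^{hH}\to W^{hH}$ is a monomorphism.*
2. *If $X$ is nilpotent and carries the trivial action, then $X\to W^{hH}$ is a monomorphism.*

*Proof.* (1) If $X^{h\Lambda}$ is nonempty, we use one of its points as a base point, and Lemma 3.3 gives $X^{h\Lambda}\simeq W^{h\Lambda}$. So $X^{h\Lambda}\to W^{h\Lambda}$ is a monomorphism in any case, and we take fixed points in stages.

(2) By Lemma 3.2 we have $(\Sigma^\infty_+W)^{h\Lambda}\simeq(\Sigma^\infty_+X)^{B\Lambda}$. Two points of $X$ that agree in $\pi_0(W^{hH})$ therefore agree in $\pi_0\Sigma^\infty_+X=\mathbb Z[\pi_0X]$. So the map is injective on components. It remains to show that it is an equivalence on loop spaces at each $x\in X$.

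For a pointed space $Z$, put $T(Z)=(P_\infty Z)^{B\Lambda}$. By Lemma 3.3, $T(Z)\simeq V^{h\Lambda}$ for every free extension $Z\to V$ with $V$ simply connected. Such extensions exist and are closed under binary products. Hence $T$ preserves binary products.

Let $X_0$ be the component of $x$. We claim that $\Omega T(X_0)\to\Omega T(X)$ is an equivalence. Let $\rho:X\to X$ be the identity on $X_0$ and constantly $x$ elsewhere. Let $\varepsilon:X\to S^0=\{0,1\}$ send $X_0$ to the base point $0$ and everything else to $1$. Define
$$m:X\times S^0\to X,\qquad m(y,0)=\rho(y),\quad m(y,1)=y.$$
Then $m(y,\varepsilon y)=y$, and $m(x,-)$ is constant. For $\alpha\in\pi_nT(X)$ with $n\ge1$, it follows that
$$\alpha=m_*(\alpha,\varepsilon_*\alpha)=m_*(\alpha,1)\cdot m_*(1,\varepsilon_*\alpha)=\rho_*\alpha .$$
Since $\rho$ is a retraction onto $X_0$, the claim follows.

As $X_0$ is connected and nilpotent, we obtain
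$$(\Omega X)^{B\Lambda}\simeq\Omega T(X_0)\simeq\Omega T(X)\simeq(\Omega W)^{h\Lambda}.$$
The composite is induced by the $H$-map $\Omega X\to\Omega W$, so $(\Omega X)^{BH}\simeq\Omega(W^{hH})$. Finally $\Omega X\simeq(\Omega X)^{BH}$, because $H$ is acyclic. ∎

### 3.2 Frames

Fix an acyclic group $C$ with centre $\Lambda$, and form the restricted wreath products
$$\Gamma_0=C^{(C)}\rtimes C,\qquad \Gamma=C^{(\Gamma_0)}\rtimes\Gamma_0 .$$
Both groups are acyclic. A finitely supported function on an infinite group that is invariant under translation is trivial. Hence $\Gamma_0$ has trivial centre, and its centralizer in $\Gamma$ is trivial.

Let $\Lambda'\subseteq C^{(C)}$ and $\Lambda''\subseteq C^{(\Gamma_0)}$ be the copies of $\Lambda$ in one coordinate. Consider the $\Gamma$-set $O=\Gamma/\Gamma_0\cong C^{(\Gamma_0)}$ with its base point $o$. The group $\Lambda''$ acts freely on $O$. The group $\Lambda'$ fixes $o$ and acts freely on $O\setminus\{o\}$, since an element of infinite order preserves no nonempty finite subset of $\Gamma_0$.

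For a set or group $Z$, we write $Z[S]$ for the functions $S\to Z$ with finite image. If $Z$ is an acyclic group, then so is $Z[S]$, being a directed union of finite powers of $Z$.

**Definition 3.5** (Frame). A *frame* on a poset $I$ is a nonempty set $S$ with a monotone map $u$ from $I$ to the subsets of $S$. It is *faithful* if $u(i)\subseteq u(j)$ implies $i\le j$. Its groups are
$$G=\Gamma[S],\qquad H_i=\Gamma_0[u(i)]\times\Gamma[S\setminus u(i)]\subseteq G.$$

We have $H_j\subseteq H_i$ for $i\le j$, and $G/H_i=O[u(i)]$. Each $H_i$ is acyclic. Its centralizer in $G$ is trivial, because $H_i$ contains the constant functions with values in $\Gamma_0$.

Let $\Lambda_i\subseteq H_i$ be the diagonal copy of $\Lambda$ that uses $\Lambda'$ on $u(i)$ and $\Lambda''$ elsewhere. It is central in the normal subgroup $C^{(C)}[u(i)]\times C^{(\Gamma_0)}[S\setminus u(i)]$. So Proposition 3.4 applies to $\Lambda_i\subseteq H_i$.

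### 3.3 Codes

Let $\mathcal E=\mathrm{Psh}(A)$ and fix a frame on $I$. A $G$-object $W$ of $\mathcal E$ gives a diagram $W^u:I\to\mathcal E$ with $W^u_i=W^{hH_i}$.

**Definition 3.6** (Code). A *code* for $Y:I\to\mathcal E$ consists of a frame, a simply connected $G$-object $W$, and a natural monomorphism $Y\to W^u$.

Put $X=W_{hG}$. Then $W^{hH_i}$ is the fibre of $X^{BH_i}\to BG^{BH_i}$ over the inclusion. The component of the inclusion is contractible, since $H_i$ has trivial centralizer. So a code yields natural monomorphisms
$$Y_i\hookrightarrow W^{hH_i}\hookrightarrow X^{BH_i}.\tag{$\dagger$}$$

The functor $W\mapsto W^u$ has a left adjoint $L$. To describe it, let $\tilde I$ be the poset of pairs $(i,p)$ with $p\in O[u(i)]$, where $(i,p)\le(j,q)$ if $i\le j$ and $q$ extends $p$. Then
$$LY=\operatorname*{colim}_{(i,p)\in\tilde I}Y_i,$$
with $G$ acting through $\tilde I$. We also put $\Xi=G*G*G$. A poset has *finite height* if the lengths of its chains are bounded.

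**Theorem 3.7** (Existence of codes). *Let $I$ have finite height, and let $Y:I\to\mathcal E$ have nilpotent values. For every faithful frame, the map $Y\to(LY*\Xi)^u$ is a code.*

Every nonempty poset has a faithful frame: take $S=I$ and $u(j)=\{i\mid i\le j\}$.

*Proof.* Everything is computed objectwise, so we may assume $\mathcal E=\mathcal S$. The space $LY*\Xi$ is simply connected.

Fix $j\in I$. A nontrivial element of $\Lambda_j$ fixes $(i,p)$ exactly when $u(i)\subseteq u(j)$ and $p$ is constantly $o$. As the frame is faithful, these are the elements below $(j,o)$. They form a subposet $\tilde I_j$ on which $H_j$ acts trivially, and the colimit over $\tilde I_j$ is $Y_j$.

The group $\Lambda_j$ freely permutes the chains of $\tilde I$ that are not contained in $\tilde I_j$. Filter $LY$ by the skeleta of the nerve of $\tilde I$ relative to $\tilde I_j$. This filtration is finite, since $I$ has finite height. Its $k$-th quotient is a wedge of spaces $S^k\wedge(Y_{i_0})_+$, indexed by those chains $(i_0,p_0)<\dots<(i_k,p_k)$ that are not contained in $\tilde I_j$. So $Y_j\to LY$ is a free extension of $\Lambda_j$-spaces. So is $LY\to LY*\Xi$, and Proposition 3.4(2) finishes the proof. ∎

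## 4 Application: Rigidity of Presheaf Toposes

We fix $\mathcal E=\mathrm{Psh}(A)$, $\mathcal D=\mathrm{Psh}(B)$ and an equivalence of ordinary categories $\Theta:h\mathcal E\to h\mathcal D$. For now, the small ∞-categories $A$ and $B$ are arbitrary. We first show that $\Theta$ preserves the ingredients of $(\dagger)$, and then use codes to move diagrams from $\mathcal E$ to $\mathcal D$.

### 4.1 What the homotopy category sees

A *gerbe* is a connected 1-truncated object. A map of gerbes is *injective* or *surjective* if it is so on objectwise fundamental groups.

**Lemma 4.1.** *The functor $\Theta$ preserves and reflects:*

1. *0-truncated objects;*
2. *monomorphisms;*
3. *retracts of representables;*
4. *connected objects, 1-truncated objects and 1-truncation maps;*
5. *injective maps and surjective maps of gerbes.*

*Proof.* We describe each notion within the homotopy category. We say *monic* for the monomorphisms of that ordinary category.

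(1) First, a semilattice object $Z$ of $h\mathcal S$ is a set. Indeed, each component is closed under the operation. On its fundamental group the operation has the form $(a,b)\mapsto\varphi(a)\psi(b)$, and by idempotence we may normalize it so that $\varphi(a)\psi(a)=a$. The images of $\varphi$ and $\psi$ commute and generate, so they are normal. By commutativity they are conjugate, hence equal, so the group is abelian. The three laws now read $\varphi=\psi$, $2\varphi=1$ and $\varphi^2=\varphi$, which force the group to vanish. The same equations then hold on all higher homotopy groups.

Second, a monic $X\to Z$ with $Z$ 0-truncated is a monomorphism. The two projections $X\times_ZX\to X$ are homotopic, so each objectwise fibre is empty or contractible.

Every 0-truncated object embeds in its power object, which is a semilattice. Hence an object is 0-truncated exactly when it admits a monic to a semilattice object.

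(2) A monomorphism is the pullback of its 0-truncation. So monomorphisms are exactly the pullbacks, in the homotopy category, of monics between 0-truncated objects.

(3) Say that a family of maps into $c$ *covers* if it does not factor jointly through a non-invertible monomorphism. This means that it is objectwise jointly surjective on components. So $c$ is a retract of a representable exactly when every cover of $c$ has a member with a section.

(4) An object $T$ is connected exactly when $[1,Z]\cong[T,Z]$ for all 0-truncated $Z$. An object $X$ is 1-truncated exactly when $X\to X^T$ is a monomorphism for all connected $T$. For one direction, the diagonal of a 1-truncated object is 0-truncated, hence right orthogonal to maps with connected fibres. For the other, take $T=S^1$. Finally, 1-truncation is also a reflection in the homotopy category.

(5) Every map factors as a map with connected fibres followed by a 0-truncated map. It follows that a map into a gerbe is trivial on fundamental groups exactly when it factors through a 0-truncated object. Now $f$ is injective exactly when $g$ is trivial whenever $fg$ is; to see this, test with products of representables and $S^1$. And $f$ is surjective exactly when every injective map of gerbes through which it factors is invertible. ∎

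**Lemma 4.2.** *There are isomorphisms $\Theta(BG)\cong BG$ in $h\mathcal D$, natural in the discrete group $G$.*

*Proof.* Let $\tilde G$ be the free product of $G$ with the free group $F_2$, and let $N$ be the kernel of the retraction $\tilde G\to G$ that kills $F_2$. Applying $\Theta$ to $BN\to B\tilde G\to BG$ and to the base point gives
$$\mathsf N\xrightarrow{\,i\,}\tilde X\xrightarrow{\,q\,}X,\qquad x:1\to X.$$
These objects are gerbes, $i$ is injective and $q$ is surjective. Moreover, a map $g$ into $\tilde X$ factors through $i$ exactly when $qg$ is homotopic to the constant map at $x$. So $\mathsf N$ and the fibre of $q$ map to each other over $\tilde X$. Comparing fundamental groups, and using that kernels are normal, shows that $\mathsf N$ is the fibre of $q$.

Call $j:M\to\tilde X$ *rigid* if its name $1\to\tilde X^M$ is a monomorphism. Suppose that $M$ is connected, and that $j$ is rigid and factors through $i$. Pulling back its name along $\mathsf N^M\to\tilde X^M$ gives a subobject $P(j)\subseteq\mathsf N^M$. This is the object of null-homotopies of $qj$, so it is a torsor under $(\Omega X)^M=\Omega X$.

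The map $i$ is rigid, because $F_2$ has trivial centralizer in $\tilde G$ and $\Theta$ preserves rigidity. So $P(i)\subseteq\mathsf N^{\mathsf N}$ is the group $\Omega X$ of deck transformations, and it acts on $P(j)$ by composition. These subobjects and composition maps are defined in the homotopy category. In $\mathcal E$ the same construction gives the constant group $G$. Hence $\Omega X\cong G$, and $X\simeq BG$.

For naturality, let $f:G\to G'$ be a homomorphism. It induces a map $n:BN\to BN'$ that is $f$-equivariant in $h\mathcal E$, so $\Theta n$ is $f$-equivariant in $h\mathcal D$. Choose homotopies making $\Theta(Bf)$ pointed and compatible with the induced map $\tilde X\to\tilde X'$. We get a homomorphism $f_1=\Omega\Theta(Bf)$ and an $f_1$-equivariant map of fibres $n_1:\mathsf N\to\mathsf N'$.

Both $n_1$ and $\Theta n$ lift the same rigid map $\mathsf N\to\tilde X'$. So $\Theta n=g\cdot n_1$ for a global section $g$ of $G'$. As the action on lifts is free, $f=gf_1g^{-1}$. Conjugate homomorphisms give homotopic maps, so $\Theta(Bf)$ corresponds to $Bf$. ∎

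**Lemma 4.3.** *The functor $\Theta$ preserves and reflects nilpotent objects.*

*Proof.* A space $Z$ is nilpotent exactly when, for every torus $T^n$ with $n\ge0$, all fundamental groups of $Z^{T^n}$ are nilpotent. In one direction, spaces of maps from finite complexes to nilpotent spaces are nilpotent [HMR75, Chapter II]. In the other, $\pi_{n+1}Z\rtimes\pi_1Z=\pi_1(Z^{S^n})$ embeds in $\pi_1(Z^{T^n})$ for $n\ge1$, since the top cell of $T^n$ splits off after a suspension.

This condition depends only on the functor $G\mapsto[BG,Z]$. Indeed, consider the maps $T^n\times BF_{k+1}\to Z$ that extend a given $f:T^n\to Z$. The group $\pi_1(Z^{T^n},f)$ has class at most $k$ exactly when each of them has homotopic restrictions along the two maps $S^1\to BF_{k+1}$ given by the iterated commutator and by $1$.

For a retract $c$ of a representable, Lemma 4.2 gives
$$[BG,\mathcal E(c,X)]=[c\times BG,X]\cong[BG,\mathcal D(\Theta c,\Theta X)],$$
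naturally in $G$. Retracts of nilpotent spaces are nilpotent, so Lemma 4.1(3) finishes the proof. ∎

### 4.2 Lifting diagrams

By Lemma 4.2 we have $\Theta(X^{BH})\cong(\Theta X)^{BH}$, naturally in $X$ and $H$.

**Definition 4.4** (Lift). A *presentation* of $Y:I\to\mathcal E$ consists of a frame, an object $X$, and a natural monomorphism $Y_i\hookrightarrow X^{BH_i}$. The subobjects $\Theta Y_i\hookrightarrow(\Theta X)^{BH_i}$ are preserved by the transition maps. So they form a subdiagram $Y':I\to\mathcal D$ of the coherent diagram $i\mapsto(\Theta X)^{BH_i}$. It comes with isomorphisms $\theta_i:\Theta Y_i\cong Y'_i$ that are natural in $h\mathcal D$. We call $(Y',\theta)$ the *lift* of the presentation. Two lifts are *equivalent* if there is an equivalence of diagrams compatible with $\theta$.

By $(\dagger)$, every code gives a presentation, and hence a lift.

**Proposition 4.5.** *Let $I$ have finite height, and let $Y:I\to\mathcal E$ have nilpotent values. All codes of $Y$ have equivalent lifts. The assignment $Y\mapsto Y'$ is a bijection between equivalence classes of $I$-diagrams with nilpotent values in $\mathcal E$ and in $\mathcal D$. It commutes with restriction along monotone maps between posets of finite height.*

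*Proof.* Consider two operations on presentations.

(a) Enlarge the frame by a disjoint summand. This replaces $H_i$ by $H_i\times H_i'$ with $H'_i$ acyclic, so $X^{BH_i}\to X^{B(H_i\times H'_i)}$ is a monomorphism.

(b) Compose with a map $X\to X_1$, provided that the maps $Y_i\to X_1^{BH_i}$ are still monomorphisms.

In each case there is a corresponding map of ambient diagrams in $\mathcal D$, and it restricts to an equivalence of the two lifts.

Given two codes, let $(S^+,u^+)$ be the disjoint union of their frames and a faithful frame. Write $G^+$ for its group, and form $L$ and $\Xi$ for this frame. Let $W$ be either of the two codes, with group $G$, and let $G^+$ act through the projection to $G$. As in (a), $Y\to W^{u^+}$ is a code. Its adjoint $LY\to W$ gives maps
$$W\longrightarrow W*\Xi\longleftarrow LY*\Xi,$$
which commute with the maps from $Y$ to the fixed points.

The middle term is a code by Proposition 3.4(1), and the right term is a code by Theorem 3.7. By (b), all three have equivalent lifts. By (a), and by (b) applied to $W_{hG^+}\to W_{hG}$, the lift of the left term is that of the original code. The right term is the same for both given codes, which proves the first claim.

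The restriction of a code along a monotone map is a code, and its lift is the restriction of the lift. This proves the last claim.

For bijectivity, take a code $W$ of $Y$ and put $X=W_{hG}$. The map $X\to BG$ is a 1-truncation map, and hence so is $\Theta X\to BG$. The fibre of the latter is therefore a simply connected $G$-object $W'$ with $W'_{hG}\simeq\Theta X$. The subobject $Y'_i$ lies over the inclusion in $BG^{BH_i}$, so it is contained in $W'^{\,hH_i}$. Thus $W'$ is a code for $Y'$, and $Y'$ has nilpotent values by Lemma 4.3. Lifting this code along $\Theta^{-1}$, with the inverses of the isomorphisms of Lemma 4.2, returns $Y$. The same holds with $\mathcal E$ and $\mathcal D$ exchanged. ∎

### 4.3 The rigidity theorem

For a simplicial set $K$, let $I(K)$ be the poset of pairs $(T,\sigma)$, where $T\subseteq\mathbb N$ is finite and nonempty and $\sigma:\Delta^T\to K$. It is ordered by restriction. Sending $(T,\sigma)$ to $\sigma(\max T)$ defines a map from the nerve of $I(K)$ to $K$.

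For a poset $J$, let $\operatorname{sd}J$ be its poset of nonempty finite chains. Recall that $\max:\operatorname{sd}J\to J$ is a localization. For $J=[n]$ it has a fully faithful right adjoint, and the general case follows by gluing simplices.

**Lemma 4.6.** *The map $I(K)\to K$ is a localization.*

*Proof.* The nerve of $I(K)$ preserves colimits and monomorphisms in $K$, and localizations are closed under homotopy colimits. By skeletal induction we may therefore assume $K=\Delta^n$.

Then $I(K)=\operatorname{sd}R$, where $R$ is the set $\mathbb N\times[n]$ with $(t,a)<(t',a')$ if $t<t'$ and $a\le a'$. Let $R_m$ consist of the pairs with $t<m$ together with the pairs $(m+a,a)$. The projection $R_m\to[n]$ has the fully faithful right adjoint $a\mapsto(m+a,a)$, so it is a localization. Since $R$ is the increasing union of the $R_{k(n+1)}$, the projection $R\to[n]$ is a localization too. ∎

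**Theorem 4.7** (Rigidity). *Let $\Theta:h\mathrm{Psh}(A)\to h\mathrm{Psh}(B)$ be an equivalence of ordinary categories.*

1. *Let $\mathcal N\subseteq\mathrm{Psh}(A)$ be a small full subcategory of nilpotent objects, and let $\mathcal N'\subseteq\mathrm{Psh}(B)$ be the full subcategory on their images. Then there is an equivalence of ∞-categories $\Phi:\mathcal N\to\mathcal N'$ with $h\Phi\cong\Theta|_{h\mathcal N}$.*
2. *If the mapping spaces of $A$ are nilpotent, then $\mathrm{Psh}(A)\simeq\mathrm{Psh}(B)$. The equivalence can be chosen to induce $\Theta$ on any given set of nilpotent objects.*

*Proof.* (1) Regard $\mathcal N$ as a quasi-category, and let $Y:I\to\mathcal N$ be the localization of Lemma 4.6. The poset $I$ is the increasing union of the subposets $I_k$ of pairs with $|T|\le k$, and each $I_k$ has finite height. By Proposition 4.5, the lift of $Y|_{I_{k+1}}$ restricts to the lift of $Y|_{I_k}$. Choosing these equivalences one after another gives a diagram $Y':I\to\mathcal N'$ with $\Theta\circ hY\cong hY'$.

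The diagram $Y'$ inverts every arrow that $Y$ inverts. So $Y'\simeq\Phi Y$ for a functor $\Phi:\mathcal N\to\mathcal N'$. As $I\to h\mathcal N$ is a localization of ordinary categories, we get $h\Phi\cong\Theta|_{h\mathcal N}$.

We claim that $\Phi f\simeq f'$ for every $f:J\to\mathcal N$ with $J$ of finite height. Choose a strictly monotone bounded map $\ell:J\to\mathbb N$. Sending a chain $c$ to $(\ell(c),f|_c)$ defines a monotone map $\hat f:\operatorname{sd}J\to I_k$, for some $k$, with $Y\hat f=f\circ\max$. Since lifts commute with restriction,
$$\Phi f\circ\max\simeq Y'\hat f\simeq(f\circ\max)'\simeq f'\circ\max .$$
The claim follows because $\max$ is a localization.

By Proposition 4.5, composition with $\Phi$ is therefore bijective on equivalence classes of $J$-diagrams. It also preserves and reflects the invertibility of each arrow. Take $J=J_0\times[m]$, where $J_0$ is the face poset of a finite-dimensional simplicial complex $K$, and consider the diagrams that invert the arrows of $J_0$. We find that
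$$\mathrm{Fun}([m],\mathcal N)^\simeq\longrightarrow\mathrm{Fun}([m],\mathcal N')^\simeq$$
induces a bijection on $[K,-]$ for every finite-dimensional $K$, of any cardinality.

A map with this property is an equivalence. A point shows that it is bijective on components. The sphere $S^n$ shows that it is injective on $\pi_n$. A wedge of spheres indexed by all of $\pi_n$ of the target shows that it is surjective on $\pi_n$. The cases $m=0,1$ now say that $\Phi$ is an equivalence.

(2) The retracts of representables in $\mathrm{Psh}(A)$ are nilpotent. Let $\mathcal N$ consist of them and the given objects. By Lemma 4.1(3), $\Phi$ restricts to an equivalence between the idempotent completions of $A$ and $B$. This induces $\mathrm{Psh}(A)\simeq\mathrm{Psh}(B)$. The induced equivalence agrees with $\Phi$ on $\mathcal N$, because $\mathcal D(\Phi c,\Phi X)\simeq\mathcal E(c,X)$ naturally in $c$ and $X$. ∎

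**Corollary 4.8.**

1. *Let $A$ have nilpotent mapping spaces. A presheaf ∞-topos whose wild category is naively isomorphic to that of $\mathrm{Psh}(A)$ is equivalent to $\mathrm{Psh}(A)$. The same holds for the model $\mathrm{Psh}(A\times\Delta)$ of simplicial type theory, compatibly with the interval and its lattice operations.*
2. *Let $M$ and $M'$ be $A_\infty$-monoids, with $M$ nilpotent as a space. If there is an equivalence between the homotopy categories of $M$-spaces and of $M'$-spaces that sends $M$ to $M'$, then $M\simeq M'$ as $A_\infty$-monoids.*
3. *Two spaces $X$ and $Y$ are equivalent if and only if $h(\mathcal S_{/X})\simeq h(\mathcal S_{/Y})$.*

*Proof.* For (1), a naive isomorphism induces an equivalence of homotopy categories, and the finite powers of the interval are 0-truncated, hence nilpotent. For (2), take $\mathcal N=\{M\}$. For (3), loop spaces are nilpotent and ∞-groupoids are idempotent complete. ∎

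### 4.4 Nilpotence is needed

We check that the hypothesis cannot be omitted, even for naive isomorphisms and finite fundamental groups.

Write $\operatorname{tr}\mathcal C$ for the restriction of $[k]\mapsto\mathrm{Fun}([k],\mathcal C)^\simeq$ to $\Delta_{\le2}$. The functor $\operatorname{tr}$ preserves pullbacks, and an equivalence $\operatorname{tr}\mathcal C\simeq\operatorname{tr}\mathcal C'$ gives a naive isomorphism.

Let $\mathsf{Map}=\mathrm{Fun}([1],\mathcal S)$, and let $Q$ be the poset of nonempty subsets of $\{1,2,3,4\}$. For $Z:Q\to\mathsf{Map}$, define $R_Z:\mathsf{Map}\to\mathrm{Psh}(Q)$ by $R_Z(w)=\mathsf{Map}(Z_-,w)$. Let $\mathrm{Gl}(Z)$ be the Artin gluing, whose objects are triples $(V,w,V\to R_Zw)$.

The evaluations of $V$ and $w$ are corepresentable, preserve colimits and are jointly conservative. So $\mathrm{Gl}(Z)\simeq\mathrm{Psh}(A_Z)$ by [Lur09, Corollary 5.1.6.11]. Here $A_Z$ consists of $Q$ and two further objects $c\to d$ below it, with $Z_T=(A_Z(d,T)\to A_Z(c,T))$.

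All endomorphism spaces of $A_Z$ are contractible, so $A_Z$ is idempotent complete and is determined by $\mathrm{Gl}(Z)$. Hence $\mathrm{Gl}(Z)$ determines $Z$ up to an automorphism of $Q$. In particular it determines the map $\lim Z$.

**Lemma 4.9.** *Suppose that $Z$ sends arrows to epimorphisms, and sends each square $T\subseteq T',T''\subseteq T'\cup T''$ to a pushout. Among such diagrams, $\operatorname{tr}\mathrm{Gl}(Z)$ depends only on the restriction of $Z$ to the 2-skeleton of the nerve of $Q$.*

*Proof.* That restriction determines $\operatorname{tr}Z$. By hypothesis, every map $Z_T\to w$ factors through a greatest $Z_{T'}$, and does so uniquely. Let $M$ be the full subcategory of $(Z\downarrow\mathsf{Map})$ on the maps that factor no further, and let $M_{\ge T}$ be its part over the supersets of $T$. Precomposition gives functors $M_{\ge T}\to(Z_T\downarrow\mathsf{Map})$, naturally in $T$. These are fibrewise equivalences of left fibrations over $\mathsf{Map}$.

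So $R_Z$ classifies the diagram of left fibrations $T\mapsto M_{\ge T}$. The image of this diagram under $\operatorname{tr}$, taken over $\operatorname{tr}\mathsf{Map}$, depends only on $\operatorname{tr}Z$.

This image determines $\operatorname{tr}R_Z$. By descent over the simplices of $\operatorname{tr}\mathsf{Map}$, it suffices to see that $\operatorname{tr}$ is fully faithful on left fibrations over $[m]$, for $m\le2$. There it is restriction along the first-vertex functor $(\Delta_{\le2}/[m])^{\mathrm{op}}\to[m]$. That functor is a localization, with fully faithful adjoint $i\mapsto\{i,\dots,m\}$.

Finally, $\mathrm{Gl}(Z)$ is the pullback of $R_Z$ and the codomain functor of $\mathrm{Psh}(Q)$. ∎

**Proposition 4.10.** *There are inequivalent presheaf ∞-toposes with naively isomorphic wild categories, whose sites have finitely many objects and whose sites' mapping spaces are finite complexes with finite fundamental groups.*

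*Proof.* Let $e:P\to S^3$ be a pointed map of degree one from the Poincaré sphere. Its fibre is acyclic, so $e$ is an epimorphism (cf. [BdJR]). For $T\subseteq\{1,2,3,4\}$ put
$$B_T=\prod_{s\in T}S^3\times\prod_{s\notin T}P,\qquad X_T=B_T\vee S^2 .$$
The pushout-product is the fibrewise join [dJKL26, Proposition 3.4], and a join of two acyclic spaces is contractible. It follows that $B$, and hence $X$, has the epimorphism and pushout properties of Lemma 4.9.

The fibre of $X_T\to B_T$ is $F_T=S^2\wedge(\Omega B_T)_+$. The cube $H\mathbb F_2\otimes\Sigma^\infty F$ has total cofibre $\Sigma^2D^{\otimes4}$, where $D$ is the cofibre of $\Omega e$ on mod 2 chains. On $H_2$ of each component, $\Omega e$ is multiplication by $\pm120$. So the generator of $H_2(\Omega S^3;\mathbb F_2)$ has a nonzero image $x\in\pi_2D$. The top cell of $S^2\wedge((S^2)^4)_+$ splits off. Together with $S^2\to\Omega S^3$, this gives a map $S^{10}\to F_{\{1,2,3,4\}}$ whose image in the total cofibre is $x^{\otimes4}\neq0$.

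Let $S^\flat$ be the cube with $S^{10}$ at the final vertex and points elsewhere. We get a map
$$g:S^7\to\Omega^3S^{10}=\lim_QS^\flat\to\lim_QF\to\lim_QX .$$
For a 4-cube of spectra, the limit over $Q$ maps naturally to $\Sigma^{-3}$ of the total cofibre. This shows that our class is nonzero in $\pi_7\lim_QF$. Since $X\to B$ has a natural section, $g$ is not null-homotopic. On the other hand, $g$ becomes null over the 2-skeleton of the nerve of $Q$, because the limit of $S^\flat$ over a 2-dimensional complex is 7-connected.

Let $Z^0$ and $Z^1$ be the diagrams $T\mapsto(S^7\to X_T)$ given by the constant map and by $g$. By Lemma 4.9, the wild categories of $\mathrm{Gl}(Z^0)$ and $\mathrm{Gl}(Z^1)$ are naively isomorphic. The two toposes are not equivalent, since $\lim Z^0$ is null-homotopic and $\lim Z^1$ is not. ∎

## 5 Conclusions

For Segal types, the higher coherences are derived from one lifting condition with the help of an interval. We have shown that for presheaf toposes on nilpotent sites they are already determined by the homotopy category (Theorem 4.7), with discrete groups taking the place of the interval. For these models, a naive isomorphism is enough to guarantee an equivalence of ∞-toposes.

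Two questions are left open. The first is whether the theorem extends to sheaf toposes. Our fixed point argument works objectwise and relies on the convergence of the Goodwillie tower, so it does not carry over directly. The second concerns existence, as we have only proved uniqueness. Does a wild category that satisfies the axioms of a presheaf topos with nilpotent generators always come from an ∞-topos?

## Declaration of generative AI use

This paper, including its proofs, was produced by a generative AI system.

## References

- [Abe26] C. B. Aberlé. Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom). arXiv:2612.38271.
- [AK98] G. Arone and M. Kankaanrinta. A functorial model for iterated Snaith splitting with applications to calculus of functors. *Fields Inst. Commun.* 19, 1998.
- [Arl20] K. Arlin. On the ∞-categorical Whitehead theorem and the embedding of quasicategories in prederivators. *Homology Homotopy Appl.* 22, 2020.
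- [BDH80] G. Baumslag, E. Dyer and A. Heller. The topology of discrete groups. *J. Pure Appl. Algebra* 16, 1980.
- [BdJR] U. Buchholtz, T. de Jong and E. Rijke. Epimorphisms and acyclic types in univalent foundations. *J. Symb. Log.*
- [BK72] A. K. Bousfield and D. M. Kan. *Homotopy Limits, Completions and Localizations*. Springer, 1972.
- [Che25] J. Chen. 2-coherent internal models of homotopical type theory. arXiv:2503.05790.
- [CK18] P. Capriotti and N. Kraus. Univalent higher categories via complete semi-Segal types. *POPL*, 2018.
- [dJKL26] T. de Jong, N. Kraus and A. Ljungström. The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory. arXiv:2601.21843.
- [Elm83] A. D. Elmendorf. Systems of fixed point sets. *Trans. Amer. Math. Soc.* 277, 1983.
- [Fox48] R. H. Fox. Homotopy groups and torus homotopy groups. *Ann. of Math.* 49, 1948.
- [Goo03] T. G. Goodwillie. Calculus III: Taylor series. *Geom. Topol.* 7, 2003.
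- [HMR75] P. Hilton, G. Mislin and J. Roitberg. *Localization of Nilpotent Groups and Spaces*. North-Holland, 1975.
- [Hop84] M. J. Hopkins. Formulations of cocategory and the iterated suspension. *Astérisque* 113–114, 1984.
- [KT76] D. M. Kan and W. P. Thurston. Every connected space has the homology of a $K(\pi,1)$. *Topology* 15, 1976.
- [Lan92] J. Lannes. Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire. *Publ. Math. IHÉS* 75, 1992.
- [Lur09] J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
- [Mil84] H. Miller. The Sullivan conjecture on maps from classifying spaces. *Ann. of Math.* 120, 1984.
- [PP21] I. Patchkoria and P. Pstrągowski. Adams spectral sequences and Franke's algebraicity conjecture. arXiv:2110.03669.
- [Ren09] O. Renaudin. Plongement de certaines théories homotopiques de Quillen dans les dérivateurs. *J. Pure Appl. Algebra* 213, 2009.
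- [RS17] E. Riehl and M. Shulman. A type theory for synthetic ∞-categories. *High. Struct.* 1, 2017.
- [Sch07] S. Schwede. The stable homotopy category is rigid. *Ann. of Math.* 166, 2007.
- [Seg68] G. Segal. Classifying spaces and spectral sequences. *Publ. Math. IHÉS* 34, 1968.
- [Shu19] M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.
- [Tay77] W. Taylor. Varieties obeying homotopy laws. *Canad. J. Math.* 29, 1977.
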